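# Wasserstein stable solutions with shocks for multidimensional diagonal Hamilton–Jacobi systems with large monotonic data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systems $\partial_tu^\gamma+H^\gamma(\mathbf u,\nabla u^\gamma)=0$ of level-set type in any number of space dimensions. They include diagonal quasilinear hyperbolic systems and eikonal systems of interacting fronts. No sign condition is imposed on the coupling, and shocks may form and interact. We assume uniform strict hyperbolicity in one direction and a condition of Lax type on the characteristic fields.

For monotonic data of arbitrary amplitude whose level sets have small slope, we prove that a global solution exists, is unique, and is the vanishing viscosity limit. Every other bounded solution, monotonic or not, stays within a fixed multiple of its initial distance to it, measured in the Wasserstein distance of order $\infty$. In particular, large planar Riemann solutions are stable under large multidimensional perturbations.

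## 1. Introduction

### 1.1. Hyperbolic systems in several space dimensions

In one space dimension, strictly hyperbolic systems are globally well posed for data of small total variation [13, 4]. No comparable theory exists in higher dimension. Rauch [19] showed that BV estimates require the coefficient matrices to commute. Commutation is not sufficient, as the Keyfitz–Kranzer system shows [5, 7]. The positive results for that system [2] rely on its splitting into a scalar law and transport equations. For fully coupled systems, the classical construction of shock fronts [18] is local in time and needs piecewise smooth data.

### 1.2. Diagonal systems

We consider the system
$$\partial_tu^\gamma+H^\gamma(\mathbf u,\nabla u^\gamma)=0,\qquad \gamma\in\{1,\dots,d\},\tag{1.1}$$
where $\mathbf u=(u^1,\dots,u^d):[0,\infty)\times\mathbb R^N\to[0,1]^d$ and $H^\gamma$ is positively homogeneous of degree one in the gradient. The choice $H^\gamma=\mathbf a^\gamma(\mathbf u)\cdot\xi$ gives the diagonal quasilinear systems. The choice $H^\gamma=c^\gamma(\mathbf u)|\xi|$ gives the eikonal systems, in which each level set moves with a normal speed that depends on all the unknowns.

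The standard theory of viscosity solutions does not apply to (1.1), for two reasons. First, the comparison principle for systems requires a quasi-monotone coupling [11, 15]. Second, the dependence of $H^\gamma$ on $u^\gamma$ creates shocks. For a single equation, the second difficulty was addressed by Giga [12].

Most results on the system concern $N=1$. El Hajj and Monneau [9, 10] proved existence and uniqueness of continuous solutions with large monotonic data, under conditions that exclude shocks. Weak discontinuous viscosity solutions with BV data were constructed in [1, 8]. Jourdain and Reygner [16] allowed shocks. Using a multitype sticky particle dynamics, they built a semigroup for large monotonic data that is stable in all Wasserstein distances. In higher dimension, Lions and Seeger [17] treated transport systems with an order-preserving structure. They obtained minimal and maximal solutions, which may differ.

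### 1.3. Main results and outline of the article

We obtain a global theory for (1.1) in every dimension, with shocks and with no smallness assumption on the amplitude. To our knowledge it is the first one that needs neither an order-preserving nor a triangular coupling.

Theorem 2.3 states that vanishing viscosity limits always solve (1.1) in a relaxed sense. Theorem 2.4 is a stability estimate, uniform in time, between a solution whose level sets have small slope and an arbitrary relaxed solution. Theorem 2.5 is the main result. It shows that small slopes remain small forever, and deduces existence, uniqueness and convergence of the viscous approximation.

The obstacle to large amplitudes is a feedback loop. When a weak front crosses a strong wave of another type, the error on its position is multiplied by a large factor. The front may then catch up with a strong wave of its own type and pass the error on. An estimate in the supremum norm loses a factor at each such cycle, and the number of cycles is unbounded. In one dimension the loop is closed in [16] by an $L^1$ estimate, which is not available for (1.1).

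We instead cut space-time into a bounded number of curved slabs in which no significant interaction takes place. In each slab we show that only a small set of levels can carry a large error. An $L^\infty$–$L^1$ estimate then closes the loop.

Several ingredients come from earlier work. The notion of solution combines Giga's shock conditions [12] with Ishii's treatment of discontinuous coefficients [14]. Limits are taken as in Barles and Perthame [3]. The $L^\infty$–$L^1$ step has a discrete one-dimensional counterpart in [16], and our barriers count crossed waves, as do the weights of [6].

Section 2 contains the definitions and results. Part 1 constructs relaxed solutions and describes their fronts. Part 2 proves stability and the main theorem. Two technical proofs are given in the Appendix.

### 1.4. Notations and conventions

We write $z=(x,y)\in\mathbb R\times\mathbb R^{N-1}$ and $P=(t,z)$. The indices $\beta,\gamma$ are called *types*, and the values of $u^\gamma$ are called *levels*. We use the $\ell^1$ norm on $\mathbb R^d$ and the Euclidean norm on $\mathbb R^N$. The mean of a continuous function $g$ over $[a,b]$ is $\langle g\rangle_a^b$, with $\langle g\rangle_a^a=g(a)$. The letter $C$ denotes constants that depend only on $d$ and on the constants in the assumptions below.

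## 2. Main definitions and results

### 2.1. Assumptions on the Hamiltonians

A graph $x=X(t,y)$ has normal $(1,-\nabla_yX)$. We therefore set
$$G^\gamma(\mathbf u,p)=H^\gamma(\mathbf u,(1,-p)),\qquad \lambda^\gamma(\mathbf u)=G^\gamma(\mathbf u,0).$$

**(LC)** *Lipschitz continuity.* There is $\Lambda\ge1$ such that
$$|H^\gamma(\mathbf u,\xi)-H^\gamma(\mathbf v,\zeta)|\le\Lambda\big(|\xi||\mathbf u-\mathbf v|+|\xi-\zeta|\big).$$

**(USH)** *Uniform strict hyperbolicity.* There is $\kappa\in(0,1]$ such that $\min\lambda^\gamma-\max\lambda^{\gamma+1}\ge3\kappa$ for all $\gamma<d$.

**(L)** *Lax condition.* There are $c,p_0>0$ such that every type, with at most one exception, is of one of the following kinds:

- *expansive*: $G^\gamma(\mathbf u,p)$ is nondecreasing in $u^\gamma$ for $|p|\le p_0$;
- *compressive*: $G^\gamma(\mathbf u,p)+cu^\gamma$ is nonincreasing in $u^\gamma$ for $|p|\le p_0$.

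For Hamiltonians that are $C^1$ away from $\xi=0$, a field that is genuinely nonlinear in the direction $x$ is of one of these kinds. So is a field whose Hamiltonian does not depend on $u^\gamma$. Every eikonal system with affine speeds satisfies (L).

### 2.2. Relaxed solutions

Let $\underline{\mathbf u}\le\overline{\mathbf u}$ be functions on $[0,\infty)\times\mathbb R^N$ with values in $[0,1]^d$, respectively lower and upper semicontinuous. For a type $\gamma$, the *box* at $P$ is $\prod_{\beta\ne\gamma}[\underline u^\beta(P),\overline u^\beta(P)]$. Let $\overline H^\gamma_P(w,\xi)$ and $\underline H^\gamma_P(w,\xi)$ be the maximum and minimum of $H^\gamma(\mathbf r,\xi)$ when $r^\gamma=w$ and the other coordinates range over the box.

**Definition 2.1 (Relaxed solution).** The pair $\mathbf u=(\underline{\mathbf u},\overline{\mathbf u})$ is a *relaxed solution* if the following holds for all $\gamma$, all $a,b\in[0,1]$, all $\Phi\in C^1$ and all $P$ with $t>0$.

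**(V+)** If the restriction of $\Phi$ to $\{\underline u^\gamma\le b\}$ has a local maximum at $P$, then
$$\partial_t\Phi(P)+\max_{a'\in[\underline u^\gamma(P),b]}\big\langle\overline H^\gamma_P(\cdot,\nabla\Phi(P))\big\rangle_{a'}^b\ge0.$$

**(V−)** If the restriction of $\Phi$ to $\{\overline u^\gamma\ge a\}$ has a local minimum at $P$, then
$$\partial_t\Phi(P)+\min_{b'\in[a,\overline u^\gamma(P)]}\big\langle\underline H^\gamma_P(\cdot,\nabla\Phi(P))\big\rangle_a^{b'}\le0.$$

It has initial data $\mathbf u_0$ if $\underline{\mathbf u}(0,\cdot)$ and $\overline{\mathbf u}(0,\cdot)$ lie between the lower and upper semicontinuous envelopes of $\mathbf u_0$.

For a smooth function this is (1.1). At a jump it encodes the Rankine–Hugoniot and Oleinik conditions; see Proposition 4.1.

### 2.3. Flat solutions and the Wasserstein distance

**Definition 2.2 (Flatness).** A relaxed solution is *$s$-flat* at time $t$ if, for every $\gamma$, the function $\overline u^\gamma(t,\cdot,y)$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$, and
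$$\overline u^\gamma(t,x,y)\le\underline u^\gamma(t,x',y')\qquad\text{whenever }x'-x>s|y-y'|.$$

We then write $u^\gamma=\overline u^\gamma$. This is a cumulative distribution function (CDF) in $x$, and $\underline u^\gamma$ is its left limit. The quantiles
$$X^\gamma(t,y,w)=\inf\{x:u^\gamma(t,x,y)\ge w\},\qquad w\in(0,1),$$
are $s$-Lipschitz in $y$. Their graphs are called *fronts*.

Likewise, initial data are $s$-flat if their components are CDFs in $x$ whose quantiles are $s$-Lipschitz in $y$. Such data may have jumps of any size, and fronts of different levels may have unrelated shapes.

If $\mathbf u$ is flat and $\mathbf v$ is any relaxed solution, let $D(t,y)\in[0,\infty]$ be the least $\delta$ such that, for all $\gamma$ and $x$,
$$\underline u^\gamma(t,x-\delta,y)\le\underline v^\gamma(t,x,y)\le\overline v^\gamma(t,x,y)\le\overline u^\gamma(t,x+\delta,y).$$
When $\mathbf v$ is also flat, $D(t,y)$ is the largest $W_\infty$ distance between the measures $\partial_xu^\gamma(t,\cdot,y)$ and $\partial_xv^\gamma(t,\cdot,y)$.

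### 2.4. Existence, stability and well-posedness

For $\nu>0$, consider the viscous system
$$\partial_tu_\nu^\gamma+H^\gamma(\mathbf u_\nu,\nabla u_\nu^\gamma)=\nu\Delta u_\nu^\gamma,\qquad \mathbf u_\nu(0)=\mathbf u_0.\tag{2.1}$$
Its *half-relaxed limits* at $P$ are the liminf and the limsup of $\mathbf u_\nu(P')$ as $\nu\to0$ and $P'\to P$.

**Theorem 2.3 (Vanishing viscosity limits).** *Assume (LC). For any measurable $\mathbf u_0:\mathbb R^N\to[0,1]^d$, the half-relaxed limits of (2.1) form a relaxed solution with initial data $\mathbf u_0$.*

**Theorem 2.4 (Uniform stability).** *Assume (LC), (USH) and (L). There are $s_*>0$ and $\mathcal L\ge1$, depending only on $d,\Lambda,\kappa,c,p_0$, with the following property. If $\mathbf u,\mathbf v$ are relaxed solutions and $\mathbf u$ is $s_*$-flat on $[0,T]$, then*
$$\sup_{t\le T,\ y}D(t,y)\le\mathcal L\sup_yD(0,y).$$

**Theorem 2.5 (Global well-posedness).** *Assume (LC), (USH) and (L), and let $\mathbf u_0$ be $s$-flat with $s\le s_*/(2\mathcal L)$.*

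1. *There is exactly one relaxed solution $\mathbf u$ with initial data $\mathbf u_0$. It is $\mathcal Ls$-flat at all times.*
2. *Every relaxed solution $\mathbf v$ satisfies $\sup_{t,y}D(t,y)\le\mathcal L\sup_yD(0,y)$.*
3. *The solution $\mathbf u_\nu$ of (2.1) converges to $\mathbf u$ at every continuity point of $\mathbf u$, and hence in $L^1_{\rm loc}$.*
4. *The fronts are Lipschitz in $(t,y)$, uniformly in the level. For almost every $(t,y,w)$,*
$$\partial_tX^\gamma=\big\langle G^\gamma(u^1,\dots,u^{\gamma-1},\,\cdot\,,u^{\gamma+1},\dots,u^d,\nabla_yX^\gamma)\big\rangle_{\underline u^\gamma}^{\overline u^\gamma},\tag{2.2}$$
*where $\mathbf u$ is evaluated on the front.*

By the last point, $\mathbf u$ is locally BV, with a bound per unit of transverse area that is uniform in time. Uniqueness also shows that the solution with data $u_0^\gamma=\mathbf 1_{\{x\ge0\}}$ has the form $\mathbf U(x/t)$. The second point then gives the following.

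**Corollary 2.6 (Stability of Riemann solutions).** *Let $\mathbf v_0:\mathbb R^N\to[0,1]^d$ be measurable, equal to $(0,\dots,0)$ for $x<-\delta$ and to $(1,\dots,1)$ for $x>\delta$. Under the same assumptions, every relaxed solution with these data satisfies, for all $t>0$,*
$$U^\gamma\Big(\Big(\frac{x-\mathcal L\delta}{t}\Big)^-\Big)\le\underline v^\gamma(t,x,y)\le\overline v^\gamma(t,x,y)\le U^\gamma\Big(\frac{x+\mathcal L\delta}{t}\Big).$$
*This applies in particular to every vanishing viscosity limit.*

### 2.5. Comparison with [16]

For $N=1$ the condition on the slope is void. Under (L), our solution is then the one constructed in [16]; see Remark 7.2. Points 3 and 4 therefore identify it as a vanishing viscosity limit whose quantiles follow the characteristics, two properties that [16] does not establish.

On the other hand, [16] does not need (L) and treats all the distances $W_p$. We do not know whether (L) can be dropped when $N\ge2$. We also make no uniqueness claim for data with steep fronts.

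# Part 1. Construction and properties of relaxed solutions

## 3. Construction of relaxed solutions by approximation

This section introduces a regularised coupling, which will be used to propagate flatness. It then collects the basic properties of relaxed solutions.

### 3.1. Regularised coupling

For $\epsilon\ge0$, let
$$A_\epsilon f(t,x,y)=\frac12\int_{-1}^1f(t,x-\epsilon\omega,y)\,d\omega.$$
An *$\epsilon$-solution* is defined as in Definition 2.1, with the box $\prod_{\beta\ne\gamma}[A_\epsilon\underline u^\beta(P),A_\epsilon\overline u^\beta(P)]$. Relaxed solutions correspond to $\epsilon=0$. We prove Theorems 2.3 and 2.4 for every $\epsilon\ge0$, with constants independent of $\epsilon$.

The *reflection* $u^\gamma(t,x,y)\mapsto1-u^\gamma(t,-x,y)$ replaces $H^\gamma(\mathbf u,\xi)$ by $-H^\gamma(\mathbf 1-\mathbf u,(\xi_x,-\xi_y))$. It exchanges (V+) and (V−). After reversing the order of the types, it preserves the three assumptions, flatness and $D$. We therefore prove only one of each pair of symmetric statements.

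### 3.2. Existence and closedness

The next two statements are proved in the Appendix. The first contains Theorem 2.3.

**Proposition 3.1 (Existence of $\epsilon$-solutions).** *In the $\gamma$-th equation of (2.1), replace $u_\nu^\beta$ by $A_\epsilon u_\nu^\beta$ for $\beta\ne\gamma$. The half-relaxed limits as $\nu\to0$ form an $\epsilon$-solution with initial data $\mathbf u_0$.*

**Lemma 3.2 (Closedness).** *If $\mathbf u_n$ is an $\epsilon_n$-solution and $\epsilon_n\to0$, then the lower half-relaxed limit of $\underline{\mathbf u}_n$ and the upper one of $\overline{\mathbf u}_n$ form a relaxed solution.*

### 3.3. Finite speed of propagation

**Lemma 3.3 (Confinement).** *Let $\mathbf v$ be an $\epsilon$-solution and let $\sigma(y)\ge0$ be continuous. Let $Y(t,y)$ be Lipschitz, with $\partial_tY\ge\max\lambda^\gamma+\Lambda|\nabla_yY|$ almost everywhere. If $\underline v^\gamma\le b$ implies $x\le Y$ on $\{t=\sigma(y)\}$, then it does so on $\{t\ge\sigma(y)\}$.*

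*Proof.* The condition on $Y$ is convex. After mollifying $Y$ and adding a small constant, we may assume that it is smooth. If the conclusion fails, then for small $\rho>0$ the function
$$\Phi=\arctan(x-Y)-\rho\big(2\Lambda t+\sqrt{1+|z|^2}\big)$$
has a positive maximum on $\{\underline v^\gamma\le b,\ t\ge\sigma(y)\}$. The maximum is attained where $t>\sigma(y)$. There, $\partial_t\Phi+H^\gamma(\mathbf r,\nabla\Phi)\le-\Lambda\rho$ for every $\mathbf r$, which contradicts (V+). ∎

## 4. Fronts associated with flat solutions

Set $s_1=\kappa/(8\Lambda^2)$. In Sections 4 to 6, $\mathbf u$ and $\mathbf v$ are $\epsilon$-solutions, and $\mathbf u$ is $s$-flat on $[0,T]$ with $s\le\min(s_1,p_0)$. We omit the arguments $(t,y)$ when they are clear.

### 4.1. Speeds, inversions and mismatch

Let
$$I^\gamma=[\lambda^\gamma_-,\lambda^\gamma_+]=[\min\lambda^\gamma-\kappa,\ \max\lambda^\gamma+\kappa].$$
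These intervals lie in $[-2\Lambda,2\Lambda]$ and are at distance at least $\kappa$ from each other.

By Lemma 3.3, the fronts are Lipschitz in $t$, and $\partial_tX^\gamma$ lies between $\min\lambda^\gamma-\Lambda s$ and $\max\lambda^\gamma+\Lambda s$. Hence *a front of type $\gamma$ moves with velocity in $I^\gamma$ along every line on which $|\dot y|\le\Lambda$.*

A level $w\in(0,1)$ is *regular* if $X^\gamma(t,y,w^+)=X^\gamma(t,y,w)$ for all $\gamma$, $t\le T$ and $y$. By equicontinuity it suffices to check this at countably many points. So all but countably many levels are regular. For such a level,
$$\{\overline u^\gamma\ge w\}=\{x\ge X^\gamma(w)\},\qquad \{\underline u^\gamma\le w\}=\{x\le X^\gamma(w)\}.$$

For $Q=(t,y,x,x')$ we always write $h=x'-x$. We call $Q$ an *inversion* of type $\gamma$ at the regular level $w$ if
$$\underline v^\gamma(t,x',y)\le w\le\overline u^\gamma(t,x,y).$$
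The level is *displaced by at most $r$* if $h\le r$ at all its inversions and the reflected property also holds. Equivalently, $\underline v^\gamma>w$ to the right of $X^\gamma(w)+r$, and $\overline v^\gamma<w$ to the left of $X^\gamma(w)-r$. Thus $D\le r$ if and only if all regular levels are displaced by at most $r$.

A *surface* is an $s_1$-Lipschitz function $\sigma:\mathbb R^{N-1}\to[0,T]$, identified with its graph. Suppose that $D\le\delta$ on $\sigma$, and let $S=t-\sigma(y)\ge0$. For regular $w$, Lemma 3.3 gives
$$\begin{aligned}\underline v^\gamma(t,x,y)\le w&\ \Longrightarrow\ x\le X^\gamma(\sigma(y),y,w)+\delta+\lambda^\gamma_+S,\\ \overline v^\gamma(t,x,y)\ge w&\ \Longrightarrow\ x\ge X^\gamma(\sigma(y),y,w)-\delta+\lambda^\gamma_-S.\end{aligned}\tag{4.1}$$
Indeed, the right-hand sides have slope at most $s+4\Lambda s_1\le\kappa/\Lambda$ in $y$. The same implications hold for $\mathbf u$. Consequently
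$$D(t,y)\le\delta+4\Lambda S.\tag{4.2}$$
In particular, a bound on $D$ that holds below a surface extends to the surface.

Fix a type $\gamma$. The *mismatch* $\operatorname{mis}(P,P')$ is the largest distance between a point of the box of $\mathbf u$ at $P$ and a point of the box of $\mathbf v$ at $P'$. It is upper semicontinuous. We write $\operatorname{mis}(Q)$ when $P=(t,x,y)$ and $P'=(t,x',y)$.

A *label* is a triple $\ell=(\beta,w,\omega)$ with $\beta\ne\gamma$, $w$ regular and $\omega\in[-1,1]$. Its position is $Y_\ell=X^\beta(w)+\epsilon\omega$. Labels carry the measure $\mu=\sum_{\beta\ne\gamma}dw\otimes d\omega/2$, of mass $d-1$.

The label is *separated* at $Q$ if $w$ lies on the same side of the four numbers $\underline u^\beta(x-\epsilon\omega)$, $\overline u^\beta(x-\epsilon\omega)$, $\underline v^\beta(x'-\epsilon\omega)$ and $\overline v^\beta(x'-\epsilon\omega)$. For fixed $\beta$ and $\omega$, the other levels fill the convex hull of these numbers. Hence
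$$\operatorname{mis}(Q)\le\mu\{\ell\text{ not separated at }Q\}.\tag{4.3}$$
If $h\ge0$ and the level $(\beta,w)$ is displaced by at most $r$, then
$$\ell\text{ not separated}\ \Longrightarrow\ x-r\le Y_\ell\le x'+r.\tag{4.4}$$

### 4.2. The characteristic equation

**Proposition 4.1 (Velocity of the fronts).** *If $\epsilon=0$, then (2.2) holds for every regular level $w$ and almost every $(t,y)$.*

*Proof.* Fix a countable dense set of regular levels containing $w$. At almost every $(t,y)$, the corresponding fronts are differentiable and no two of different types meet. The other components are then continuous at the point $P$ of the front $X^\gamma(w)$. Where a front is differentiable, it is touched from above and from below by $C^1$ graphs, so (V±) apply.

If $u^\gamma$ is continuous at $P$, this gives (2.2). Otherwise let $[a,b]=[\underline u^\gamma(P),\overline u^\gamma(P)]$. The fronts with levels in $(a,b)$ pass through $P$ and are ordered, so they have the same differential. Put
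$$\Gamma(k)=\int_a^k(G^\gamma-\partial_tX^\gamma),$$
the integral being taken in the variable $u^\gamma$. By (V+), for each $k\in(a,b)$ there is $a'\in[a,k]$ with $\langle\Gamma'\rangle_{a'}^k\ge0$.

This forces $\Gamma\ge0$. Otherwise $\Gamma(k)+e(k-a)$ takes a negative value for some $e>0$. At the first point $k$ where it takes that value, all these means are at most $-e$. Symmetrically, $\Gamma\ge\Gamma(b)$. Hence $\Gamma(b)=0$, which is (2.2), and $\Gamma\ge0$ is Oleinik's condition. ∎

### 4.3. Crossing and merging times

Consider two fronts of different types. The position of the faster one minus that of the slower one increases in time at a rate of at least $\kappa$. Extend this difference outside $[0,T]$ with slope $\kappa$, and call its zero $\tau(y)\in\mathbb R$ the *crossing time*. It is $(2s/\kappa)$-Lipschitz, and the distance between the fronts is at least $\kappa|t-\tau(y)|$.

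Now let $\gamma$ be compressive and let $a<b$ be regular levels. Put $\Gamma=X^\gamma(b)-X^\gamma(a)$, extended for $t>T$ by $(\Gamma(T,y)-(t-T))^+$. The *merging time* $\tau(y)$ is the first zero of $\Gamma(\cdot,y)$.

**Lemma 4.2 (Merging of compressive fronts).** *If $8\Lambda s\le c(b-a)$, then $\Gamma=0$ for $t\ge\tau(y)$, and*
$$(\tau(y)-t)^+\le\frac{C\,\Gamma(t,y)}{b-a}\qquad\text{for all }t\ge0.\tag{4.5}$$
*Moreover, $\tau$ is Lipschitz with constant $Cs/(b-a)$.*

*Proof.* Consider a point where both fronts are differentiable and $\Gamma>0$. Let $P$ be the point of the front $a$. Put $k=u^\gamma(P)\in[a,b]$ and $g=\underline H^\gamma_P(\cdot,(1,-\nabla_yX^\gamma(a)))$. Then $g(w)+cw$ is nonincreasing.

Condition (V−) gives $\partial_tX^\gamma(a)\ge\langle g\rangle_a^k$. Condition (V+), with (4.3) and (4.4) for $\mathbf v=\mathbf u$, gives
$$\partial_tX^\gamma(b)\le\langle g\rangle_k^b+2\Lambda s+2\Lambda\mu\{X^\gamma(a)\le Y_\ell\le X^\gamma(b)\}.$$
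Since $\langle g\rangle_k^b-\langle g\rangle_a^k\le-c(b-a)/2$, we obtain
$$\partial_t\Gamma\le-\frac{c(b-a)}4+2\Lambda\mu\{X^\gamma(a)\le Y_\ell\le X^\gamma(b)\}.$$

Fix $t_1$ and a value of $y$ outside a null set. Let $t_\ell$ be the first time from $t_1$ on at which the label $\ell$ lies between the two fronts. It stays there for a time at most $\Gamma(t_\ell)/\kappa$ and never returns. Therefore, for $t_1\le t\le T$,
$$\Gamma(t)+\frac{c(b-a)}4\big|\{t'\in[t_1,t]:\Gamma(t')>0\}\big|\le\Gamma(t_1)+\frac{2\Lambda}\kappa\int_{\{t_\ell<t\}}\Gamma(t_\ell)\,d\mu.$$
By Gronwall's inequality for a finite measure, the right-hand side is at most $C\Gamma(t_1)$. So $\Gamma(t)\le C\Gamma(t_1)$, and $\Gamma(t)=0$ as soon as $t-t_1>C\Gamma(t_1)/(b-a)$. Both facts extend to all $y$ by continuity, and to $t>T$ by the definition of the extension. This proves (4.5).

Finally, $\Gamma(\tau(y),y')\le2s|y-y'|$, and (4.5) gives the Lipschitz bound. ∎

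# Part 2. Stability estimates and construction of flat solutions

## 5. Maximum principles

We fix a type $\gamma$ and drop it from $\underline v$ and $\overline u$. The aim of this section is to reduce bounds on displacements to the construction of barriers.

### 5.1. Doubling of variables

For points $P,P'$, levels $a\le\overline u(P)$ and $b\ge\underline v(P')$, and a continuous function $g$, define
$$E(a,b)=\max_{a'\in[\underline v(P'),b]}\langle g\rangle_{a'}^b-\min_{b'\in[a,\overline u(P)]}\langle g\rangle_a^{b'}.$$
The next lemma does not use flatness.

**Lemma 5.1 (Doubling inequality).** *Let $\Psi(P,P')$ be smooth. At the point considered, assume that $m=-\partial_x\Psi$ and $m'=\partial_{x'}\Psi$ are positive and that $p=\nabla_y\Psi/m$ satisfies $|p|\le1$. Put $g=\underline H^\gamma_P(\cdot,(1,-p))$.*

*If $\Psi$ has a local maximum on $\{\overline u(P)\ge a,\ \underline v(P')\le b\}$, then there are $\lambda,\lambda'\in[\min\lambda^\gamma-\Lambda|p|,\max\lambda^\gamma+\Lambda|p|]$ such that*
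$$-(\partial_t+\partial_{t'})\Psi\le m'\lambda'-m\lambda+\Lambda|\nabla_{y'}\Psi+m'p|,\qquad \lambda'-\lambda\le2\Lambda\operatorname{mis}(P,P')+E(a,b).$$

*If $\Psi$ has a local maximum on $\{\overline u(P)\ge\underline v(P')+e\}$, with $e>0$, the same holds with $2\Lambda e$ in place of $E(a,b)$.*

*Proof.* Condition (V−) for $-\Psi(\cdot,P')$ gives $-\partial_t\Psi\le-m\lambda$, where $\lambda=\min_{b'}\langle g\rangle_a^{b'}$. Condition (V+) for $\Psi(P,\cdot)$, together with (LC), gives
$$-\partial_{t'}\Psi\le m'\lambda'+\Lambda|\nabla_{y'}\Psi+m'p|,\qquad \lambda'=\max_{a'}\big\langle\overline H^\gamma_{P'}(\cdot,(1,-p))\big\rangle_{a'}^b,$$
where the Hamiltonian is computed from $\mathbf v$. It is at most $g+2\Lambda\operatorname{mis}(P,P')$, and the first statement follows.

For the second statement, let $J=[j_1,j_2]=[\underline v(P')+e,\overline u(P)]$. The two tests above are available for every $a\in J$ and every $b\in J-e$. Let $\bar g$ be the mean of $g$ over $J$. If $j_1<j_2$, the primitive of $g-\bar g$ takes the same value at both ends of $J$. It therefore has a minimum point $a<j_2$ and a minimum point $b+e>j_1$.

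Then $\langle g\rangle_a^{b'}\ge\bar g$ for all $b'\in[a,j_2]$, and $\langle g\rangle_{a'}^{b+e}\le\bar g$ for all $a'\in[j_1,b+e]$. Since $g$ is $2\Lambda$-Lipschitz, $E(a,b)\le2\Lambda e$. If $j_1=j_2$, take $a=b+e=j_1$. ∎

### 5.2. Barriers

Let $\mathcal V$ be the set of vectors $(1,\dot y,\dot x,\dot x')$ with $|\dot y|\le\Lambda$ and $\dot x,\dot x'\in I^\gamma$. The *rate* of a locally Lipschitz function $B(t,y,x,x')$ is
$$\mathcal RB(Q)=\liminf_{Q'\to Q,\ k\downarrow0}\ \inf_{V\in\mathcal V}\frac{B(Q'+kV)-B(Q')}k.$$
It is superadditive, and by Fatou's lemma this extends to integrals of functions that are nondecreasing along $\mathcal V$.

A *barrier* is a Lipschitz function that is nondecreasing in $x$, nonincreasing in $x'$, and nondecreasing along $\mathcal V$. Two examples are basic.

- If $\sigma$ is $s_1$-Lipschitz, then $t-\sigma(y)$ increases along $\mathcal V$ at a rate between $1/2$ and $2$.
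- For a label $\ell$ of type $\beta$, the *clock*
$$\alpha_\ell=x-Y_\ell\quad\text{if }\beta>\gamma,\qquad \alpha_\ell=Y_\ell-x'\quad\text{if }\beta<\gamma,$$
is a barrier of rate at least $\kappa$.

In terms of clocks, (4.4) reads
$$\ell\text{ not separated}\ \Longrightarrow\ -h-r\le\alpha_\ell\le r.\tag{5.1}$$

**Lemma 5.2 (Touching).** *Let $B$ be Lipschitz near a point $Q$ with $0<t<T$, nondecreasing in $x$ and nonincreasing in $x'$.*

1. *If $h-B$ has a local maximum at $Q$ on $\{\overline u(x)\ge\underline v(x')+e\}$, with $e>0$, then $\mathcal RB(Q)\le2\Lambda(\operatorname{mis}(Q)+e)$.*
2. *If it has a local maximum at $Q$ on $\{\overline u(x)\ge a,\ \underline v(x')\le b\}$, then $\mathcal RB(Q)\le2\Lambda\operatorname{mis}(Q)+E(a,b)$ for some $2\Lambda$-Lipschitz function $g$. This function is nondecreasing if $\gamma$ is expansive, and $g(w)+cw$ is nonincreasing if $\gamma$ is compressive.*

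*Proof.* Let $B_n$ be mollifications of $B$. Near $Q$, maximise
$$\Psi=x'-x-B_n(t,y,x,x')-|(t,y,x,x')-Q|^2-n|t-t'|^2-n|y-y'|^2$$
over the pairs $P=(t,x,y)$, $P'=(t',x',y')$ that satisfy the constraint. The constraint is closed, so the maximisers converge to $Q$.

In Lemma 5.1 we have $m=1+\partial_xB_n+o(1)$ and $m'=1-\partial_{x'}B_n+o(1)$. The superlevel sets of $\overline u$ are stable under the translations by $(s|\zeta|,\zeta)$, so $|p|\le s$. Moreover,
$$\nabla_{y'}\Psi+m'p=-\nabla_yB_n+(m'-m)p+o(1).$$
The lemma therefore gives
$$\partial_tB_n+(\lambda-\Lambda s)\,\partial_xB_n+(\lambda'+\Lambda s)\,\partial_{x'}B_n-\Lambda|\nabla_yB_n|\le\lambda'-\lambda+o(1).$$
The left-hand side is a derivative of $B_n$ along a vector of $\mathcal V$, so its lower limit is at least $\mathcal RB(Q)$. We conclude by the semicontinuity of $\operatorname{mis}$, $\overline u$ and $\underline v$. In the second case we first extract a uniformly convergent subsequence of the functions $g$. ∎

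A *slab* is a set $\mathcal O=\{\sigma(y)<t<\sigma'(y)\}$ between two surfaces, or a connected component of such a set. In a slab we use the penalisation
$$\Pi=4\Lambda t+\sqrt{1+|y|^2}+\frac1{\sigma'(y)-t},\qquad \mathcal R\Pi\ge1.$$

**Lemma 5.3 (Maximum principle in a slab).** *Assume that $D\le\delta$ on $\sigma$. Let $f$ be smooth, with $f'$ positive and bounded on $[0,\infty)$, and let $B\ge f(\delta)$ be a barrier. Let $K\subset[0,1]$ be a closed interval whose endpoints in $(0,1)$ are regular. Assume that*
$$\mathcal RB\ge2\Lambda f'(h)\operatorname{mis}$$
*at every inversion in $\mathcal O$ with level in $K$ and $f(h)>B$. Assume also one of the following:*

- (a) *$f(h)\le B$ at the inversions in $\mathcal O$ whose level is an endpoint of $K$ lying in $(0,1)$;*
- (b) *$K$ is a single level and $\gamma$ is expansive.*

*Then $f(h)\le B$ at every inversion in $\mathcal O$ with level in $K$.*

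*Proof.* Suppose that the conclusion fails at the level $w$. Choose $\rho>0$ such that $f(h)>B+\rho\Pi$ at that inversion.

In case (b), let $\mathcal I$ be the set of inversions at the level $w$. In case (a), let $\mathcal I$ be the closed set on which $\underline v(x')\le w'$ and $\overline u(x)\ge w'+e$ for some $w'\in K$. Here $e$ is small, and $2\Lambda e\sup f'<\rho$.

Since $w$ is regular, $f(h)-B-\rho\Pi$ is positive somewhere on $\mathcal I$. It is negative on $\sigma$, and it tends to $-\infty$ near $\sigma'$ and as $|y|\to\infty$. Where it is positive, $x$ and $x'$ lie within bounded distance of the region between two fixed fronts, by (4.2). So it attains a positive maximum $m_0$ at a point $Q$ in $\mathcal O$.

In case (a), the interval $[\underline v(x'),\overline u(x)-e]$ contains no endpoint of $K$ lying in $(0,1)$. So $\mathcal I$ coincides near $Q$ with $\{\overline u(x)\ge\underline v(x')+e\}$, and $Q$ is an inversion with level in $K$. In case (b), $E(w,w)=0$.

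In both cases, Lemma 5.2 applied to $f^{-1}(B+\rho\Pi+m_0)$ gives $\mathcal RB+\rho\le2\Lambda f'(h)(\operatorname{mis}+e)$. This is a contradiction. ∎

### 5.3. A short-time estimate

**Lemma 5.4 (Short-time estimate).** *There is $c_0>0$ such that, if $D\le\delta$ on a surface $\sigma$, with $\delta>0$, then $D\le2\delta$ for $0\le t-\sigma(y)\le c_0(\delta+\epsilon)$.*

*Proof.* If $\epsilon\le\delta$, use (4.2). Otherwise let $M<\infty$ be the supremum of $D$ in this layer. At inversions with $h>0$, (4.3) and (4.4) give $\operatorname{mis}\le3dM/(2\epsilon)$. Apply Lemma 5.3 with $K=[0,1]$, $f(h)=h$ and $B=\delta+CM(t-\sigma(y))/\epsilon$. We get $M\le\delta+2Cc_0M$, and we choose $c_0$ small. ∎

## 6. Uniform stability estimates

This section proves Theorem 2.4. Subsection 6.1 bounds the largest displacement by the mean displacement. Subsection 6.2 cuts space-time into slabs. Subsection 6.3 shows that the mean displacement is small in each slab.

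Throughout, $\delta>0$. We use the ramp
$$\psi_r(\alpha)=\min\{(\alpha+3r)^+,5r\},$$
which has slope one on $(-3r,2r)$.

### 6.1. The $L^\infty$–$L^1$ estimate

**Proposition 6.1 (From mean to maximal displacement).** *Let $D\le\delta$ on the bottom $\sigma$ of a slab $\mathcal O$, and fix $\gamma$. For $\beta\ne\gamma$, suppose that each regular level $(\beta,w)$ is displaced by at most $r^\beta(w)\ge\delta$ in $\mathcal O$, where $r^\beta$ is bounded and measurable. Then every regular level of type $\gamma$ is displaced in $\mathcal O$ by at most*
$$C\Big(\delta+\sum_{\beta\ne\gamma}\int_0^1r^\beta(w)\,dw\Big).$$

*Proof.* Write $r_\ell=r^\beta(w)$ and $A_0=\delta+\int r_\ell\,d\mu$. For $A>0$, define the barriers
$$V=\int\psi_{r_\ell}(\alpha_\ell)\,d\mu\le5A_0,\qquad F_A=\int\min\{1,\exp(\alpha_\ell/A)\}\,d\mu\le d.$$
Note that $F_A$ is nondecreasing in $A$.

If $h>0$, then by (5.1) a label that is not separated has its clock in $[-2r_\ell,r_\ell]$ or in $[-2h,0)$. Hence
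$$\kappa\operatorname{mis}\le\mathcal RV+A\exp(2h/A)\,\mathcal RF_A.\tag{6.1}$$

Put $L=4\Lambda/\kappa$, $\theta_0=1/(8L)$ and $A_{n+1}=40LA_n$. We prove by induction on $n$ that, at every inversion in $\mathcal O$,
$$F_{A_n}<n\theta_0\ \Longrightarrow\ h\le A_n.$$
For $n=0$ there is nothing to prove. For $n>d/\theta_0$ this is the desired bound.

Assume the claim for $n$. Let $A=A_{n+1}$, $f(h)=1-\exp(-2h/A)$ and
$$B=f(A_n)+L\big(F_A-(n-1)\theta_0\big)^++\frac{LV}A.$$
At an inversion with $f(h)>B$ we have $h>A_n$, and so $F_A\ge F_{A_n}\ge n\theta_0$. Then (6.1) gives $\mathcal RB\ge2\Lambda f'(h)\operatorname{mis}$. By Lemma 5.3 with $K=[0,1]$, $f(h)\le B$ at all inversions. Where $F_A<(n+1)\theta_0$,
$$B\le\frac{2A_n}A+2L\theta_0+\frac{5LA_0}A<\frac12<f(A).$$
So $h\le A$ there, which is the claim for $n+1$. ∎

### 6.2. Partition of space-time

Let $\theta>0$ be small, to be fixed in Subsection 6.4, and let $\eta=\theta^2$. The constants $C$ do not depend on $\theta$, while $C_\theta$ may.

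The *grid* is the intersection of $(0,1)$ with a translate of $\eta\mathbb Z$, chosen so that all its levels are regular. We call *events* the following functions of $y$:

- the crossing times of grid fronts of different types;
- the merging times of grid fronts of the same compressive type;
- the functions $\tau+\frac in(\tau'-\tau)$, $0\le i\le n$, where $\tau$ is one of these crossing times and $\tau'$ is one of these merging times.

Here $n=\lceil C/\theta\rceil$, with $C$ large. We assume $s\le s_*$, where $s_*$ depends on $\theta$. It is chosen so small that Lemma 4.2 applies to any two regular levels at distance at least $\eta$, and that all crossing times and all these merging times are $s_1$-Lipschitz.

Truncate the events to $[0,T]$, add the constants $0$ and $T$, and sort them pointwise. This gives surfaces
$$0=\sigma_0\le\sigma_1\le\dots\le\sigma_{\bar\jmath}=T,\qquad \bar\jmath\le C_\theta.$$
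On a connected component of $\{\sigma_j<\sigma_{j+1}\}$, each event is either everywhere at most $\sigma_j$ or everywhere at least $\sigma_{j+1}$.

### 6.3. Stability between two events

**Proposition 6.2 (Estimate in a quiet slab).** *There are $C_0\ge1$, independent of $\theta$, and $C_\theta$ with the following property. Let $D\le\delta$ on $\sigma=\sigma_j$, and let $M\ge\delta$. Let $\mathcal O$ be a connected slab with bottom $\sigma$, on which $t\le\sigma_{j+1}(y)-C_\theta(M+\epsilon)$ and $D\le M$. Then*
$$D\le C_0(\delta+\theta M)\qquad\text{in }\mathcal O.$$

*Proof.* Put $S=t-\sigma(y)$ and $S_0=3(\delta+\epsilon)/\kappa$. A bounded number of applications of Lemma 5.4 gives $D\le\delta_1:=C\delta$ where $0\le S\le S_0$. Where $S>S_0$, (4.2) gives $D\le5\Lambda S$.

Two grid fronts of different types keep the same order in $\mathcal O$. They are *diverging* if the faster one is on the right, and *approaching* otherwise. Two grid fronts of the same compressive type either coincide throughout $\mathcal O$, in which case we call them *merged*, or never meet in $\mathcal O$. By Subsection 4.3, we can choose $C_\theta$ so that the following margins hold in $\mathcal O$:

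- approaching grid fronts are more than $4M+\epsilon$ apart;
- unmerged grid fronts of a compressive type are more than $M$ apart.

Fix a type $\gamma$ that is expansive or compressive. For a grid level $k$ and $\beta\ne\gamma$, let $U^\beta(k)$ be the largest grid level whose front of type $\beta$ lies to the left of $X^\gamma(k)$, or $0$ if there is none. Extend $U^\beta$ to a nondecreasing function on $\mathbb R$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$\mathsf m(w)=\sum_{\beta\ne\gamma}\big(U^\beta(w+2\theta)-U^\beta(w-2\theta)+\eta\big),\qquad\text{so that}\quad\int_0^1\mathsf m\le5d\theta.$$
We shall prove that, at every inversion in $\mathcal O$ of type $\gamma$ and level $w$,
$$h\le\delta_1+CM(\theta+\mathsf m(w)).\tag{6.2}$$

*Step 1: a barrier for the other types.* Let $K=[k_1,k_2]$, where each endpoint is a grid level, $0$ or $1$. Let $W(K)$ be the set of labels $(\beta,w,\omega)$ with $U^\beta(k_1)<w<U^\beta(k_2)+\eta$. Define
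$$Z_K=\frac{2\Lambda}\kappa\int_{W(K)}\min\big\{\psi_M(\alpha_\ell),\ (11\Lambda S-h-\alpha_\ell)^+\big\}\,d\mu.$$
The function $11\Lambda S-h-\alpha_\ell$ equals $11\Lambda S-x'+Y_\ell$ if $\beta>\gamma$, and $11\Lambda S+x-Y_\ell$ if $\beta<\gamma$. It is a barrier of rate at least $\kappa$. So $Z_K$ is a barrier, and $0\le Z_K\le CM\mu(W(K))$.

We claim that
$$\mathcal RZ_K\ge2\Lambda\operatorname{mis}\tag{6.3}$$
at every point in $\mathcal O$ such that
$$S>S_0,\qquad 0<h\le D(t,y),\qquad x\ge X^\gamma(k_1),\qquad x'\le X^\gamma(k_2)+M,$$
and such that either $\underline v^\gamma(x')\le k_2$ or $\kappa S\ge3M$. Conditions involving $k_1=0$ or $k_2=1$ are void. Note that the claim applies to every inversion with level in $K$ and $h>\delta_1$.

By (5.1), a label that is not separated satisfies $\alpha_\ell\in[-2M,M]$ and $h+\alpha_\ell\le2D\le10\Lambda S$. Its integrand therefore has rate at least $\kappa$. By (4.3), it remains to show that all labels outside $W(K)$ are separated.

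First let $w\le w_1:=U^\beta(k_1)$. If $X^\beta(w_1)$ and $X^\gamma(k_1)$ are approaching, then $Y_\ell<x-4M$, and (4.4) applies. If they are diverging, they were already in this order on $\sigma$. Since $\kappa S>\delta+\epsilon$,
$$x-\epsilon>X^\beta(\sigma(y),y,w_1)+\delta+\lambda_+^\beta S,$$
and the label is separated by (4.1).

Next let $w\ge U^\beta(k_2)+\eta$, and let $w_2\le w$ be the grid level following $U^\beta(k_2)$. If $X^\beta(w_2)$ and $X^\gamma(k_2)$ are approaching, then $Y_\ell>x'+3M$. If they are diverging and $\kappa S\ge3M$, then
$$Y_\ell\ge X^\gamma(k_2)+\kappa S-\epsilon>x'+M.$$
In both cases (4.4) applies. If they are diverging and $\underline v^\gamma(x')\le k_2$, then (4.1) and $\kappa S>2\delta+\epsilon$ give
$$x'+\epsilon\le X^\gamma(\sigma(y),y,k_2)+\delta+\lambda^\gamma_+S+\epsilon<X^\beta(\sigma(y),y,w_2)-\delta+\lambda^\beta_-S.$$
The label is again separated by (4.1). This proves (6.3).

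*Step 2: expansive types.* Let $w$ be regular and let $K$ be a cell of the grid containing $w$. Apply Lemma 5.3(b) to the level $w$, with $f(h)=h$ and $B=\delta_1+Z_K$. Since $\mu(W(K))\le\mathsf m(w)$, we obtain (6.2).

*Step 3: strong shocks.* From now on $\gamma$ is compressive. A *core* is a maximal interval $K=[a,b]$ whose endpoints are merged grid levels, subject to $b-a\ge\theta$. We prove that the inversions with level in a core satisfy
$$h\le\delta_2:=\delta_1+CM\theta.\tag{6.4}$$
All levels of the core have the same front $\phi(t,y)$ in $\mathcal O$, so it suffices to treat the level $b$. Note that $\mu(W(K))\le d\eta$.

Let $a^-$ be the grid level preceding $a$, or $0$ if there is none. Let $b^+$ be the grid level following $b$, or $1$ if there is none. For regular $w\in(b,b^+)$, let $\tau_w$ be the maximum of $\sigma$ and the merging time of $a$ and $w$. For regular $w\in(a^-,a)$, define $\tau_w$ in the same way from $w$ and $b$. These functions are $s_1$-Lipschitz, and monotonic in $w$ on each side of the core.

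Put $c_1=c\theta/8$ and $R=CM/\theta$, with $C$ large. Consider the barrier
$$B=\delta_1+Z_K+4\Lambda\int_{(a^-,a)\cup(b,b^+)}\psi_R(t-\tau_w(y))\,dw.$$
It is at most $\delta_1+CM\eta/\theta=\delta_1+CM\theta$. Wherever (6.3) holds,
$$\mathcal RB\ge2\Lambda\operatorname{mis}+2\Lambda\big|\{w:|t-\tau_w|\le R\}\big|.\tag{6.5}$$

Suppose that $h>B+\rho\Pi$ at some inversion at the level $b$, with $\rho>0$. Fix $e<\rho/(2\Lambda)$. Take a finite set $\Sigma\subset[b,b^+)$ of regular levels that contains $b$ and meets every subinterval of length $e$. Set $\tau_b=\sigma$ and $\pi_b=0$. For the other $w\in\Sigma$, set
$$\pi_w=\big(2M-c_1(t-\tau_w)\big)^+.$$
Maximise $h-B-\pi_w-\rho\Pi$ over $w\in\Sigma$ and the points such that
$$t\ge\tau_w(y),\qquad x\ge\phi,\qquad \underline v^\gamma(x')\le w.$$
On this set $X^\gamma(w)=\phi$, so $h\le D\le M$. As in Lemma 5.3, a positive maximum is attained at some $(Q,w)$ with $Q$ in $\mathcal O$. There we have $x=\phi$, $S>S_0$ and $\pi_w<M$. Write $\underline v=\underline v^\gamma(x')$ and $\overline u=\overline u^\gamma(\phi)$, so that $\overline u\le b+\eta$.

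*Case 1: $\underline v>b$.* Then $w>b$ and $t-\tau_w>M/c_1$. For small $\theta$ this implies $\kappa S\ge3M$, so (6.3) holds. Apply Lemma 5.2(2) with the levels $a$ and $w$. Since $g$ is compressive and $2\Lambda$-Lipschitz,
$$E(a,w)=\langle g\rangle_{\underline v}^w-\langle g\rangle_a^{\overline u}\le g(b)-\langle g\rangle_a^b+2\Lambda\eta\le-\frac{c\theta}2+2\Lambda\theta^2.$$
Since $\mathcal R\pi_w\ge-2c_1$, we get $\rho\le-c\theta/4+2\Lambda\theta^2$. This is false for small $\theta$.

*Case 2: $\underline v\le b$.* Then (6.3) holds. The pair $(Q,b)$ is admissible, so $\pi_w(Q)=0$. Let $b'$ be the largest element of $\Sigma$ such that $b'=b$ or $t-\tau_{b'}>2M/c_1$. Let $a'\in(a^-,a]$ be any regular level such that $a'=a$ or $\tau_{a'}<t$.

Near $Q$ we have $\pi_{b'}=0$ and $X^\gamma(a')=\phi$. So $h-B-\rho\Pi$ has a local maximum at $Q$ on $\{\overline u^\gamma(x)\ge a',\ \underline v^\gamma(x')\le b'\}$, and
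$$E(a',b')=\langle g\rangle_{\underline v}^{b'}-\langle g\rangle_{a'}^{\overline u}\le2\Lambda\big((a'-\underline v)^++\overline u-b'\big).$$
Let $a^*$ be the infimum of the admissible levels $a'$. Lemma 5.2(2) gives
$$\mathcal RB+\rho\le2\Lambda\big(\operatorname{mis}+(a^*-\underline v)^++\overline u-b'\big).\tag{6.6}$$

A regular level $k\in(\underline v,a^*)$ satisfies $X^\gamma(k)\ge x'-M>\phi-M$. By the margin on unmerged fronts, $k>a^-$. By the definition of $a^*$ and by (4.5), $0\le\tau_k-t\le R$.

A regular level $k\in(b'+e,\overline u)$ satisfies $X^\gamma(k)=\phi$, so $\tau_k\le t$. The interval $(b',k]$ meets $\Sigma$, so the maximality of $b'$ gives $t-\tau_k\le2M/c_1\le R$.

Comparing (6.5) with (6.6), we obtain $\rho\le2\Lambda e$, a contradiction. This proves (6.4).

*Step 4: the remaining compressive levels.* Let $K=[k_1,k_2]$ be the closure of a connected component of the complement of the cores in $[0,1]$. Its endpoints in $(0,1)$ belong to cores. By (6.3), (6.4) and Lemma 5.3(a), we have $h\le\delta_2+Z_K$ at every inversion with level $w_0\in K$.

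It remains to bound $Z_K$ when $x=X^\gamma(w_0)$, $h>0$ and $S>S_0$. We show that only the labels with
$$U^\beta(w_0-2\theta)\le w\le U^\beta(w_0+2\theta)+\eta$$
contribute. They have mass at most $\mathsf m(w_0)$, so this gives (6.2).

Let $\beta>\gamma$. If $w$ exceeds the upper bound, take a grid level $k\in[w_0,w_0+2\theta]$. The front $X^\beta(w)$ lies at or beyond a grid front that is approaching $X^\gamma(k)$. So $\alpha_\ell<-4M$, and the ramp vanishes.

Suppose that $w$ is below the lower bound and that $\ell\in W(K)$. Then $k_1<w_0-2\theta$. So $[w_0-2\theta,w_0]\subset K$ contains grid levels $k<k'$ with $k'-k\ge\theta$. They are not merged, because they do not lie in a common core. Let $\tau'\ge\sigma_{j+1}$ be their merging time.

The fronts $X^\beta(U^\beta(k))$ and $X^\gamma(k)$ are diverging, with crossing time $\tau\le\sigma$. None of the events $\tau+\frac in(\tau'-\tau)$ lies strictly between $\sigma$ and $\sigma_{j+1}$, so $S\le(\tau'-\tau)/n$. Using (4.5), the inequality $\epsilon\le S$ and the choice of $n$, we get
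$$h+\alpha_\ell=x'-Y_\ell\ge\kappa(t-\tau)+\frac\theta C(\tau'-t)-\epsilon\ge\frac{\theta n}CS-S\ge11\Lambda S.$$
So the second term of the minimum in $Z_K$ vanishes.

For $\beta<\gamma$ the two bounds exchange roles. Below the lower bound, the ramp vanishes by the margin on approaching fronts. Above the upper bound, take unmerged grid levels $k<k'$ in $[w_0,w_0+2\theta]$ with $k'-k\ge\theta$, and the first grid front of type $\beta$ to the right of $X^\gamma(k')$. The same computation gives $h+\alpha_\ell=Y_\ell-x\ge11\Lambda S$.

*Step 5: conclusion.* By (6.2) and its reflection, each expansive or compressive type has displacements bounded in $\mathcal O$ by a function $r^\gamma(w)$ with
$$\int_0^1r^\gamma\le C(\delta+\theta M).$$
If there is an exceptional type, Proposition 6.1 bounds its displacements by the constant $C(\delta+\theta M)$. Applying Proposition 6.1 to every type then completes the proof. ∎

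### 6.4. Proof of Theorem 2.4

Fix $\theta$ so small that $C_0\theta\le1/4$. This determines $s_*$. Suppose that $D\le\delta$ for $t\le\sigma_j(y)$, and put $M=4C_0\delta$. For $k\ge0$, define the surfaces
$$\sigma^k=\max\big\{\sigma_j,\ \min\{\sigma_j+k,\ \sigma_{j+1}-C_\theta(M+\epsilon)\}\big\}.$$

The bound $D\le M/2$ holds up to $\sigma^0$. Suppose that it holds up to $\sigma^k$. By Lemma 5.4, $D\le M$ up to $\sigma^{k'}$, where $k'=k+c_0(M/2+\epsilon)$. Proposition 6.2, applied to each component of the slab between $\sigma_j$ and $\sigma^{k'}$, improves this to $D\le M/2$. So the bound holds for every $k$.

The remaining layer below $\sigma_{j+1}$ has thickness at most $C_\theta(M+\epsilon)$. We cross it with a bounded number of applications of Lemma 5.4. Hence $D\le C_\theta\delta$ up to $\sigma_{j+1}$, with a new constant.

The number of surfaces is bounded independently of $\mathbf u$, $T$ and $\epsilon$. The theorem follows by induction on $j$, starting from any $\delta>\sup_yD(0,y)$. ∎

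## 7. Construction and identification of flat solutions

Applied to translations in $y$, Theorem 2.4 improves a bound on the slope. To turn this into global existence, we need to know that slopes cannot jump. This is the purpose of the regularised coupling.

### 7.1. Local propagation of flatness

**Lemma 7.1 (Local propagation).** *Let $\epsilon>0$ and $t_\epsilon=\epsilon/(6d\Lambda)$. If an $\epsilon$-solution is $k_0$-flat at time $t_0$, with $0<k_0\le s_1$, then it is $2k_0$-flat on $[t_0,t_0+t_\epsilon)$.*

*Proof.* We may take $t_0=0$. Put $k(t)=k_0(1+t/t_\epsilon)$. Consider the pairs of points with $t<t_\epsilon$ and $\overline u^\gamma(t,x,y)>\underline u^\gamma(t,x',y')$ for some $\gamma$. By Lemma 3.3, the limits at $x=\pm\infty$ are preserved, and these pairs satisfy
$$x'-x\le k_0|y-y'|+4\Lambda t.\tag{7.1}$$
Let $M<\infty$ be the supremum of $(x'-x-k(t)|y-y'|)^+$ over them. We must show that $M=0$.

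Put $r=M+k(t)|y-y'|$. For such a pair with $x'>x$, we have $x'-x\le r$. By the definition of $M$, for every $\beta$,
$$A_\epsilon\overline u^\beta(t,x',y')\le A_\epsilon\underline u^\beta(t,x+3r,y),\qquad A_\epsilon\overline u^\beta(t,x,y)\le A_\epsilon\underline u^\beta(t,x'+2r,y').$$
These averages are $1/(2\epsilon)$-Lipschitz in $x$. So the mismatch between the two points, computed with $\mathbf v=\mathbf u$, satisfies
$$2\Lambda\operatorname{mis}\le\frac{3d\Lambda r}\epsilon\le\frac M{2t_\epsilon}+k'(t)|y-y'|.\tag{7.2}$$

Suppose that some pair satisfies $x'-x>k(t)|y-y'|+Mt/(2t_\epsilon)$. For small $\rho$, and then for small $e<\rho$, the function
$$x'-x-k(t)\sqrt{\rho^2+|y-y'|^2}-\frac{Mt}{2t_\epsilon}-\rho\Big(4\Lambda t+\sqrt{1+|y|^2}+\frac1{t_\epsilon-t}\Big)$$
is positive somewhere on $\{\overline u^\gamma(t,x,y)\ge\underline u^\gamma(t,x',y')+e\}$. By (7.1) and Lemma 3.3, it attains its maximum on this set at a time $t>0$.

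Double the time variable as in the proof of Lemma 5.2, and apply Lemma 5.1. In the limit $m=m'=1$, and we obtain
$$k'(t)|y-y'|+\frac M{2t_\epsilon}+4\Lambda\rho\le2\Lambda(\operatorname{mis}+e)+\Lambda\rho.$$
This contradicts (7.2). Hence $M\le M/2$. ∎

### 7.2. Proof of Theorem 2.5

We may assume $s>0$.

*Step 1: flatness of the approximations.* For $\epsilon>0$, let $\mathbf u_\epsilon$ be the $\epsilon$-solution given by Proposition 3.1. It is $s$-flat at time $0$. Suppose that it is $\mathcal Ls$-flat on $[0,t_0]$. By Lemma 7.1, it is $s_*$-flat on $[0,t_0+t_\epsilon/2]$.

Apply Theorem 2.4 to $\mathbf u_\epsilon$ and its translate by $\zeta$ in the variable $y$. The initial distance is at most $s|\zeta|$, so the distance is at most $\mathcal Ls|\zeta|$ on the longer interval. This says that $\mathbf u_\epsilon$ is $\mathcal Ls$-flat there. By induction it is $\mathcal Ls$-flat at all times.

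*Step 2: existence.* The fronts of $\mathbf u_\epsilon$ are uniformly Lipschitz in $(t,y)$. Along a sequence $\epsilon\to0$, they converge locally uniformly at every rational level. By Lemma 3.2, the half-relaxed limits form a relaxed solution $\mathbf u$. The convergence of the fronts shows that it is $\mathcal Ls$-flat and has initial data $\mathbf u_0$.

*Step 3: identification.* Point 2 is now Theorem 2.4. If $\mathbf v$ has initial data $\mathbf u_0$, then $D$ vanishes at time $0$, and hence at all times. So $\underline{\mathbf u}\le\underline{\mathbf v}\le\overline{\mathbf v}\le\overline{\mathbf u}$, and semicontinuity gives $\mathbf v=\mathbf u$. This completes the proof of point 1.

By Theorem 2.3, uniqueness applies to the half-relaxed limits of (2.1), which gives point 3. Point 4 follows from Subsection 4.1 and Proposition 4.1. ∎

**Remark 7.2 (The one-dimensional case).** Let $N=1$ and $H^\gamma=\lambda^\gamma(\mathbf u)\xi$. Consider the empirical CDFs of the particle system of [16], with $n$ particles per type. For $b<1$, the set $\{\underline u^\gamma\le b\}$ is bounded by the trajectory of the particle of index $k=\lfloor nb\rfloor+1$. Suppose that, just before a given time, this particle belongs to a cluster with lowest index $k'$.

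The stability condition for clusters in [16] bounds its velocity by the mean of $\lambda^\gamma$ over the levels $[(k'-1)/n,k/n]$, with the other arguments in the box. So (V+) holds up to an error $O(|\partial_x\Phi|/n)$, and so does (V−). The proof of Lemma 3.2 shows that the limits of the particle system are relaxed solutions. Under (L) they therefore coincide with the solution of Theorem 2.5.

# Appendix and references

## A. Proofs of technical results

The left-hand side of (V+) is upper semicontinuous in $P$, $b$ and the derivatives of $\Phi$. By the usual approximation argument, it suffices to check (V+) for smooth $\Phi$ with a strict local maximum equal to $0$. We may also assume $b<1$.

### A.1. Proof of Proposition 3.1

Extend $H^\gamma$ to $\mathbf u\in\mathbb R^d$ by projection onto the cube. Duhamel's formula is a contraction for short times in the norm $\sup_t(\|\mathbf u\|_\infty+\sqrt t\,\|\nabla\mathbf u\|_\infty)$, and the resulting solution is classical for $t>0$. Each component solves a linear parabolic equation with drift bounded by $\Lambda$. So the solution stays in $[0,1]^d$ and is global.

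The initial condition for the half-relaxed limits follows by comparison with functions $\text{const}\pm(\chi(z)+C_\chi t)$. Here $\chi\ge0$ is smooth, vanishes at a given point and equals $1$ outside a small ball around it.

Suppose that (V+) fails at $P$. Put $\xi=\nabla\Phi(P)$ and $q_0(w)=\partial_t\Phi(P)+\overline H_P^\gamma(w,\xi)$. By continuity there is $e>0$ such that, with $a_1=\underline u^\gamma(P)-e$,
$$\langle q_0+e\rangle_w^{b_1}<0\qquad\text{for all }b_1\in(b,b+e]\text{ and }w\in[a_1,b_1].$$
Define
$$q(w)=-|\xi|^{-2}\int_w^{b_1}(q_0+e)\quad\text{if }\xi\ne0,\qquad q(w)=b_1-w\quad\text{if }\xi=0.$$
Then $q>0$ on $[a_1,b_1)$, $q(b_1)=0$ and $q_0-q'|\xi|^2\le-e$. The derivative $q'$ does not depend on $b_1$.

By Fatou's lemma, the averaged coefficients of the viscous equation are close to the box at $P$, for points near $P$ and small $\nu$. So there is a closed ball $\mathcal B$ around $P$ in which, for small $\nu$, we have $u_\nu^\gamma>a_1$ and
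$$\partial_t\Phi+H^\gamma(\dots,w,\dots,\nabla\Phi)<\nu\Delta\Phi+q'(w)|\nabla\Phi|^2\qquad\text{for }w\in[a_1,b_1].\tag{A.1}$$
The dots stand for those coefficients. Choose $b_1$ so close to $b$ that $\Phi<0$ on $\partial\mathcal B\cap\{\underline u^\gamma\le b_1\}$.

Let $\Theta(w)=\int_{a_1}^wdk/q(k)$, which tends to $+\infty$ as $w\uparrow b_1$. Along a sequence $\nu\to0$, there are points converging to $P$ at which $u_\nu^\gamma\to\underline u^\gamma(P)<b_1$. Hence $\Phi-\nu\Theta(u_\nu^\gamma)$ attains its maximum over $\mathcal B\cap\{u_\nu^\gamma<b_1\}$ at an interior point. There,
$$\partial_t\Phi=\frac\nu q\,\partial_tu_\nu^\gamma,\qquad \nabla\Phi=\frac\nu q\nabla u_\nu^\gamma,\qquad \nu\Delta\Phi\le\frac{\nu^2}q\Delta u_\nu^\gamma-q'|\nabla\Phi|^2.$$
Multiply the viscous equation by $\nu/q$ and use the homogeneity of $H^\gamma$. The result contradicts (A.1). ∎

### A.2. Proof of Lemma 3.2

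Let $\Phi$ have a strict local maximum on $\{\underline u^\gamma\le b\}$ at $P$. Take $b_1>b$ close to $b$. Along a subsequence, $\Phi$ has a local maximum on $\{\underline u_n^\gamma\le b_1\}$ at a point $P_n$. By a diagonal choice we may let $b_1\to b$ and $P_n\to P$ together.

Then $\liminf\underline u_n^\gamma(P_n)\ge\underline u^\gamma(P)$. The boxes of $\mathbf u_n$ at $P_n$ are eventually contained in any neighbourhood of the limiting box at $P$. Passing to the limit in (V+) gives the result. ∎
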